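# Completeness of the Bethe ansatz for the Anderson impurity model at any coupling, via companion twist, separated amplitudes and chains of resonant levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bethe ansatz for the spin-½ Anderson impurity model on a ring is complete, for any number of electrons, any non-zero interaction and any unitary twist, periodic boundary conditions included. Firstly, we write the spin amplitudes in the companion twist frame, where they separate and cannot vanish. Then, we use them to diagonalise finite chains of resonant levels, and show that no spectral weight is lost when such a chain tends to the Anderson ring. Finally, we match the resulting orthonormal basis with a Wronskian Q-system. Each regular solution occurs exactly once, and for all but countably many positions of the impurity level nothing else occurs. The string hypothesis is not used.

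## 1 Motivation & results

The Anderson model [1] describes one interacting level coupled to a band of free electrons. Wiegmann [2] and Kawakami and Okiji [3] solved it by a nested Bethe ansatz, which underlies the exact theory of magnetic impurities [4]. That theory takes for granted that the Bethe states exhaust the Hilbert space. To our knowledge, this has not been proved.

More is known for related models. For rational spin chains, completeness follows from counting solutions of Wronskian equations [5, 6]. For the repulsive Bose gas on a ring, Dorlas [7] proved it using real momenta and a discrete spectrum. For the Hubbard chain there is a count based on the string hypothesis [8]. On the infinite line, integral resolutions of the identity are known for the Dicke [9] and Hubbard [10] models. These arguments do not carry over to the Anderson ring. Its Hilbert space is infinite-dimensional, its momenta are complex, and for two or more electrons its resolvent is not compact.

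Our starting point is the separation of variables (SoV) of Ryan and Volin [11, 12], which builds on an idea of Maillet and Niccoli [13]. They act on a reference covector with transfer matrices evaluated at the inhomogeneities. In the companion twist frame the resulting covectors do not depend on the twist eigenvalues, and wave functions factorise. In the Anderson model the inhomogeneities are the squared momenta of the electrons, and these transfer matrices are the operators that carry an electron round the ring. The same idea therefore gives the spin amplitudes in closed form.

The Hamiltonian is
$$H=-i\int_0^L\psi^\dagger\partial_x\psi\,dx+V\big(\psi^\dagger(0)d+d^\dagger\psi(0)\big)+\epsilon\,(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow ,\tag{1.1}$$
with $\psi(x+L)=G\psi(x)$ and $G\in U(2)$. Multiplying wave functions by $e^{-i(\epsilon+U/2)x}$ shifts the energy and multiplies $G$ by a phase, so we may take $\epsilon=-U/2$. Let $G=\operatorname{diag}(\kappa_1,\kappa_2)$ in the basis $\uparrow,\downarrow$, and put
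$$\Gamma=\tfrac12V^2,\qquad a=-\tfrac U2+i\Gamma,\qquad \hbar=a^2-\bar a^2=-2iU\Gamma,\qquad w(k)=e^{ikL}\frac{k-a}{k-\bar a}.\tag{1.2}$$
If $\kappa_1\neq\kappa_2$, we write $\mathcal H_{N,M}$ for the $N$-electron states with $M$ down spins. If $\kappa_1=\kappa_2$, it denotes the $N$-electron highest-weight states of spin $N/2-M$.

We encode the momenta in $R(k)=\prod_{j=1}^N(k-k_j)$, and set $u_j=k_j^2$ and $\phi(u)=\prod_j(u-u_j)$. Fix $\lambda$ with $e^{\lambda\hbar}=\kappa_2/\kappa_1$, taking $\lambda=0$ if $\kappa_1=\kappa_2$. A space $\mathcal Q=\operatorname{span}(Q_1,Q_2)$ has *type* $M$ if $Q_1$ is a polynomial of degree $M$ and $e^{\lambda u}Q_2$ is a polynomial of degree $N-M$ (for $\lambda\ne0$) or $N+1-M>M$ (for $\lambda=0$). The Q-system for the pair $(R,\mathcal Q)$ reads
$$Q_1(u-\hbar)Q_2(u)-Q_1(u)Q_2(u-\hbar)\propto e^{-\lambda u}\phi(u),\tag{1.3}$$
$$R(k)\ \text{ divides }\ e^{ikL}(k-a)\,Q(k^2)-\kappa_1(k-\bar a)\,Q(k^2-\hbar)\quad\text{for all }Q\in\mathcal Q.\tag{1.4}$$
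Write the zeros of $Q_1$ as $2U\Gamma\Lambda_\alpha-\hbar/2$. Then (1.3) and (1.4) give the Bethe equations of [2–4] for $k_j$ and $\Lambda_\alpha$, whenever those equations make sense. We call a solution *regular* if $R(a)R(\bar a)\ne0$, and *singular* otherwise. Coinciding momenta and exact strings are allowed in regular solutions.

We prove the following for all $N\geq1$ and all $M$.

**(I)** $\mathcal H_{N,M}$ has an orthonormal basis of Bethe states, as defined in Section 2.2. Each member is attached to a solution of type $M$ and has energy $\sum_jk_j$.

**(II)** Every regular solution of type $M$ gives a non-zero Bethe state by the explicit formula (5.3). Up to normalisation, these are exactly the members of the basis whose momenta avoid $a$ and $\bar a$. Different solutions give different members.

**(III)** Fix $U$, $V$, $L$ and the boundary condition in (1.1). For all but countably many $\epsilon$, no member of the basis is singular. The regular solutions are then in bijection with an orthonormal eigenbasis.

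**Assumptions.** We need $V>0$, $L>0$ and real $U\neq0$. Statements (I) and (II) involve no genericity condition, so they cover the symmetric model with periodic boundary conditions. We work at fixed $N$ without a momentum cutoff, which is the problem solved by the Bethe ansatz. For the exceptional $\epsilon$ in (III), we give a necessary condition for a singular solution to occur, but we do not prove it sufficient.

**Structure of the paper.** Section 2 defines the Hamiltonian and its Bethe states and collects facts about the Q-system. Section 3 constructs the spin amplitudes. Section 4 diagonalises finite chains of levels. Section 5 takes the continuum limit and proves (I) and (II). Appendix A shows that regular solutions are isolated and proves (III). Appendix B supplies a deformation needed at scalar twist.

## 2 Anderson model

### 2.1 Hamiltonian

The one-electron space is $L^2([0,L];\mathbb C^2)\oplus\mathbb C^2$. For $f\in H^1([0,L];\mathbb C^2)$ define
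$$\mathcal Df=(f,d),\qquad d=\tfrac iV\big(f(0)-G^{-1}f(L)\big),\qquad h\,\mathcal Df=\big(-if',\ \bar a\,d+VG^{-1}f(L)\big).\tag{2.1}$$
This is the usual reading of (1.1), in which $\psi(0)$ is the mean of the two one-sided limits. The operator $h$ is self-adjoint on the image of $\mathcal D$. On the $N$-th exterior power, $H=\sum_jh_j+Un_\uparrow n_\downarrow$ is self-adjoint because the interaction is bounded.

Wave functions take values in $\mathbb V=(\mathbb C^2)^{\otimes N}$. We write $P_i$ for the exchange of the factors $i$ and $i+1$.

### 2.2 Bethe states

To allow coinciding momenta, we treat $k_1,\dots,k_N$ as variables modulo the relation $\prod_j(k-k_j)=R(k)$. They generate an algebra $\mathcal S_R$ with basis $k^\mu$, $0\le\mu_j\le N-j$. If $R$ has distinct roots, an element of $\mathcal S_R$ is just a function of their ordering. The antisymmetriser
$$\mathcal A[p]=\prod_{i<j}(k_j-k_i)^{-1}\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\,p(k_{\pi(1)},\dots,k_{\pi(N)})\tag{2.2}$$
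descends to $\mathcal S_R$, where the pairing $\mathcal A[pp']$ is non-degenerate [14].

An *amplitude* is a non-zero $\Phi\in\mathbb V\otimes\mathcal S_R$ such that, with $\Phi_i^\pm=\frac12(1\pm P_i)\Phi$,
$$\Phi_i^+\quad\text{and}\quad(u_i-u_{i+1}+\hbar)\,\Phi_i^-\quad\text{are symmetric under }k_i\leftrightarrow k_{i+1}.\tag{2.3}$$
This is the two-electron scattering relation of [2]. Put
$$F(x)=\mathcal A\big[e^{i\sum_j k_jx_j}\Phi\big]\quad(0\le x_1\le\dots\le x_N\le L),\qquad\Psi=\mathcal D^{\otimes N}F,\tag{2.4}$$
where $F$ is extended antisymmetrically to $[0,L]^N$. By (2.3), $(1+P_i)F=0$ when $x_i=x_{i+1}$. The extension is therefore well defined and Lipschitz, and $\Psi$ lies in the domain of every $h_j$. We call $\Psi$ a *Bethe state* if $H\Psi=(\sum_jk_j)\Psi$.

Since the pairing is non-degenerate, $F\neq0$, and $F$ determines $R$ and $\Phi$. The function $F$ depends continuously on $R$ and on the coordinates of $\Phi$. Hence the normalised vectors (2.4) with momenta in a given compact set form a compact subset of the Hilbert space.

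### 2.3 Q-system

**Finiteness.** The spaces $\mathcal Q$ of type $M$ form an affine space $\mathbb C^N$, and the map $\mathcal Q\mapsto\phi$ defined by (1.3) is finite. Indeed, its leading weighted-homogeneous part is the product of the two polynomials if $\lambda\ne0$, and their ordinary Wronskian if $\lambda=0$. Either one is a monomial only when the space is spanned by monomials. In particular, the spaces for which $\phi$ has distinct roots are dense.

**Baxter equation.** Put $\chi=\kappa_1+\kappa_2$ and $\delta=\kappa_1\kappa_2$. Expanding a $3\times3$ determinant with a repeated row and using (1.3), we get
$$\kappa_1\phi(u+\hbar)Q(u-\hbar)+\kappa_2\phi(u)Q(u+\hbar)=t(u)Q(u),\qquad Q\in\mathcal Q,\tag{2.5}$$
with a polynomial $t=\chi u^N+\dots$. The Wronskian $W$ of any two solutions of (2.5) obeys
$$\kappa_1\phi(u+\hbar)W(u)=\kappa_2\phi(u)W(u+\hbar).\tag{2.6}$$
For $\lambda\ne0$, this forces any two polynomial solutions to be proportional, and likewise any two of the form $e^{-\lambda u}\times$polynomial. For $\lambda=0$, it makes all Wronskians of polynomial solutions multiples of $\phi$, so any three such solutions are dependent. Thus $(\phi,t)$ determines $\mathcal Q$.

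**Common zeros.** Let $(R,\mathcal Q)$ be a solution, and let $Z$ be the set of common zeros of $\mathcal Q$. If $c\in Z$, then $c$ and $c+\hbar$ are roots of $\phi$, so $Z$ is finite. By (1.4):

- if $c=k_j^2$ with $k_j\neq\bar a$, then $c-\hbar\in Z$;
- if $c+\hbar=k_j^2$ with $k_j\ne a$, then $c+\hbar\in Z$.

Every maximal string in $Z$ therefore starts at $\bar a^2$ and ends at $a^2-\hbar=\bar a^2$. Conversely, $R(a)R(\bar a)=0$ implies $\bar a^2\in Z$ by (1.4). So a regular solution has $Z=\varnothing$. A singular solution has $Z=\{\bar a^2\}$, with $a,\bar a$ among its momenta and $-a,-\bar a$ not among them.

## 3 Companion twist & separated amplitudes

### 3.1 Amplitudes in the companion frame

In this section $G$ is any invertible non-scalar matrix with trace $\chi$ and determinant $\delta$. Choose a covector $e_0$ that is not an eigenvector, and put $e_1=e_0G$. Then $e_1G=\chi e_1-\delta e_0$. For $\sigma\in\{0,1\}^N$, let $\Phi_\sigma$ be the contraction of $\Phi$ with $e_{\sigma_1}\otimes\dots\otimes e_{\sigma_N}$.

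Let $s_i$ exchange $u_i$ and $u_{i+1}$. The operators
$$\hat s_i=s_i+\hbar\,\frac{1-s_i}{u_i-u_{i+1}}\tag{3.1}$$
generate an action of $S_N$ on polynomials [15]. The operator $\hat s_i$ fixes polynomials symmetric in $u_i,u_{i+1}$ and commutes with multiplication by them. For any polynomial $A$ there is therefore a unique $\mathbb V$-valued polynomial $\Phi$ with
$$\boxed{\ \Phi_{1^r0^{N-r}}=A(u_1)\cdots A(u_r)\quad(0\le r\le N),\qquad P_i\Phi=\hat s_i\Phi\ }\tag{3.2}$$
The second relation implies (2.3). The first is the factorised SoV wave function.

As in [11, 12], the twist eigenvalues do not appear. Moreover $\Phi_{0\dots0}=1$, so the image of $\Phi$ in $\mathbb V\otimes\mathcal S_R$ is never zero.

### 3.2 Periodicity without nesting

Let $\mathcal C$ move the first tensor factor to the last place. We want the periodicity condition
$$A(u_1)\,\Phi(u_2,\dots,u_N,u_1)=G_N\,\mathcal C\,\Phi(u_1,\dots,u_N)\tag{3.3}$$
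to hold modulo $\prod_j(u-u_j)=\phi(u)$. Suppose $A$ is invertible modulo $\phi$, and let $D\equiv\delta/A$, both reduced to degree less than $N$. We claim that (3.3) follows from
$$\oint\frac{A(v)g(v)+D(v)g(v-\hbar)}{\phi(v)}=\chi\,g_{N-1}\qquad\text{for all }g=\sum_{m<N}g_mv^m.\tag{3.4}$$
Here $\oint$ is the coefficient of $v^{-1}$ at infinity. Equivalently, the polynomial
$$\tilde t(u)=A(u)\phi(u+\hbar)+D(u+\hbar)\phi(u)\tag{3.5}$$
has the form $\chi u^N+\text{lower terms}$. These conditions contain no spin rapidities; see [16] for another way of removing a nesting level.

In components, (3.3) says that for $\tau\in\{0,1\}^{N-1}$
$$A(u_1)\Phi_{\tau0}(u_2,\dots,u_N,u_1)=\Phi_{1\tau},\qquad A(u_1)\Phi_{\tau1}(u_2,\dots,u_N,u_1)=\chi\Phi_{1\tau}-\delta\Phi_{0\tau}.$$
Applying $\hat s_2,\dots,\hat s_{N-1}$ permutes the entries of $\tau$ on both sides, so it suffices to take $\tau=1^r0^{N-1-r}$. The first relation is then immediate from (3.2).

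For the second we use
$$\hat s_i\frac1{v-u_i}=\frac{v-u_i+\hbar}{(v-u_i)(v-u_{i+1})},\qquad\hat s_i\frac1{v-u_{i+1}}=\frac{v-u_{i+1}-\hbar}{(v-u_i)(v-u_{i+1})}.$$
Put
$$\Pi=\Phi_{1\tau}=A(u_1)\cdots A(u_{r+1}),\qquad g(v)=\prod_{j=2}^{r+1}(v-u_j)\prod_{j=r+2}^N(v-u_j+\hbar).$$
By (3.2), $\Phi_{\tau1}=\hat s_{N-1}\cdots\hat s_{r+1}\Pi$ and $\delta\Phi_{0\tau}=\Pi\,\hat s_1\cdots\hat s_rD(u_{r+1})$. Writing $A(u_{r+1})$ and $D(u_{r+1})$ as Cauchy integrals, we obtain
$$A(u_1)\Phi_{\tau1}(u_2,\dots,u_N,u_1)=\Pi\oint\frac{A(v)g(v)}{\phi(v)},\qquad\delta\Phi_{0\tau}=\Pi\oint\frac{D(v)g(v-\hbar)}{\phi(v)}.$$
Since $g$ is monic of degree $N-1$, the second relation follows from (3.4).

### 3.3 Q-functions

Assume $\hbar\neq0$, and consider a function $Q$ with
$$\kappa_1Q(u-\hbar)\equiv A(u)Q(u)\pmod\phi.\tag{3.6}$$
Multiplying by $D$ gives $D(u)Q(u-\hbar)\equiv\kappa_2Q(u)$. Hence the expression
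$$\kappa_1\phi(u+\hbar)Q(u-\hbar)+\kappa_2\phi(u)Q(u+\hbar)-\tilde t(u)Q(u)\tag{3.7}$$
is divisible by $\phi(u)\phi(u+\hbar)$. We use this in both directions.

First, let $\mathcal Q$ satisfy (1.3) and have no common zero. Choose $Q\in\mathcal Q$ that does not vanish at the roots of $\phi$, and define $A$ by (3.6). By (1.3), the congruence then holds on all of $\mathcal Q$. The polynomial $A$ depends holomorphically on $\mathcal Q$. It is invertible modulo $\phi$, because $A(u_j)=0$ would make $u_j-\hbar$ a common zero.

By (2.5), the expression (3.7) equals $(t-\tilde t)Q$ for every $Q\in\mathcal Q$. So $\phi(u)\phi(u+\hbar)$ divides $t-\tilde t$, which has degree less than $2N$. Therefore $\tilde t=t$ and (3.4) holds. Condition (1.4) becomes $A(k^2)\equiv w(k)$ modulo $R$ when $R(a)R(\bar a)\neq0$.

Conversely, assume (3.4) and $\kappa_1\ne\kappa_2$. The congruence (3.6) is a set of $N$ linear conditions. It therefore has non-zero solutions $Q_1$ and $Q_2$, where $Q_1$ and $e^{\lambda u}Q_2$ are polynomials of degree at most $N$. For these, the leading terms of (3.7) cancel and its polynomial part has degree less than $2N$. So it vanishes, and (2.6) gives (1.3).

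### 3.4 Transfer matrix & spin

Let
$$\mathbb T(v)=\operatorname{tr}_0\,G_0\,(v-u_1+\hbar P_{01})\cdots(v-u_N+\hbar P_{0N}).$$
The second relation in (3.2) can be written as
$$(u_{i+1}-u_i+\hbar)\,s_i\Phi=P_i\,(u_{i+1}-u_i+\hbar P_i)\,\Phi .$$
Use it to move $u_j$ to the first place, apply (3.3), and then move $u_j$ from the last place back to place $j$. The result is $\mathbb T(u_j)\Phi=A(u_j)\phi(u_j+\hbar)\Phi$. If the $u_j$ are distinct, interpolation gives
$$\mathbb T(v)\Phi=t(v)\Phi.\tag{3.8}$$
By density, (3.8) holds for every $\mathcal Q$ without common zeros.

We now compare the expansions of $\mathbb T(v)/\phi(v)$ and $t(v)/\phi(v)$ at infinity, using (2.5) with $Q=Q_1$. At order $v^{-1}$,
$$\sum_jG_j\,\Phi=\big((N-M)\kappa_1+M\kappa_2\big)\Phi.\tag{3.9}$$
If instead a vector satisfies (3.8) for a scalar twist, order $v^{-2}$ shows that $\sum_{i<j}P_{ij}$ acts on it as $\binom N2-M(N+1-M)$. Such a vector has spin $N/2-M$.

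We need a form of the amplitude that survives the limit $\kappa_2\to\kappa_1$. Put $e'=e_1-\kappa_1e_0$. Let $\Phi^{[m]}$ be the vector with $m$ down spins whose components are obtained by contracting $\Phi$ with $e'$ at the down positions and with $e_0$ elsewhere. It is polynomial in $\kappa_1$ and in the data of (3.2), and it obeys (2.3). We claim that
$$\Phi^{[M]}\ne0\quad\text{in }\mathbb V\otimes\mathcal S_R.\tag{3.10}$$

If $\kappa_1\ne\kappa_2$, take $G$ diagonal and $e_0=(1,1)$. By (3.9), $\Phi$ has $M$ down spins. Since $e'=(0,\kappa_2-\kappa_1)$, we get $\Phi^{[M]}=(\kappa_2-\kappa_1)^M\Phi$.

If $\kappa_1=\kappa_2=\kappa$, take $G$ to be a Jordan block, and use $e_0,e'$ as the up and down coordinates. Then $G=\kappa+E$ with $E$ the raising operator, and $\Phi=\sum_m\Phi^{[m]}$. Let $m$ be maximal with $\Phi^{[m]}\ne0$. The $E$-dependent part of $\mathbb T$ removes one down spin, so $\Phi^{[m]}$ satisfies (3.8) for the scalar twist $\kappa$. Hence it has spin $N/2-M$. By (3.9) it is a highest-weight vector, so $m=M$.

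## 4 Diagonalising chains of resonant levels

### 4.1 The chain

We replace the ring by levels $l=0,\dots,n$ of widths $\Gamma_l>0$, connected in series. Put
$$a_l=\frac{\hbar}{4i\Gamma_l}+i\Gamma_l,\qquad\bar a_l=\frac\hbar{4i\Gamma_l}-i\Gamma_l,\qquad U_l=-a_l-\bar a_l,\qquad V_l=\sqrt{2\Gamma_l}.$$
All levels then have the same value $a_l^2-\bar a_l^2=\hbar$. The same constraints were used for parallel quantum dots in [17].

For fields $f_0,\dots,f_{n+1}\in\mathbb C^2$ with $f_{n+1}=Gf_0$, define
$$(\mathcal D_nf)_l=\frac i{V_l}(f_{l+1}-f_l),\qquad(h^{(n)}\mathcal D_nf)_l=\bar a_l(\mathcal D_nf)_l+V_lf_l.\tag{4.1}$$
If $\kappa_1,\kappa_2\neq1$, then $\mathcal D_n$ is bijective, so (4.1) defines $h^{(n)}$ on $\mathbb C^{n+1}\otimes\mathbb C^2$. Let
$$H_n=\sum_jh^{(n)}_j+\sum_lU_ln_{l\uparrow}n_{l\downarrow}.$$
For imaginary $\hbar$ and unitary $G$, this operator is Hermitian. Indeed, for $d=\mathcal D_nf$ we have $2\operatorname{Im}\langle d,h^{(n)}d\rangle=\sum_l(|f_l|^2-|f_{l+1}|^2)=0$.

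### 4.2 Building eigenvectors

Define orbitals by $f_1(k)=1$ and $f_{l+1}(k)/f_l(k)=(k-a_l)/(k-\bar a_l)$, and put $w_n=f_{n+1}/f_0$. Suppose that $R$ does not vanish at any $a_l$ or $\bar a_l$, that (3.4) holds, and that $A(k^2)\equiv w_n(k)$ modulo $R$. Put
$$F_n(l_1,\dots,l_N)=\mathcal A\Big[\prod_jf_{l_j}(k_j)\,\Phi\Big]\qquad(0\le l_1\le\dots\le l_N\le n+1),\tag{4.2}$$
and extend it antisymmetrically. By (3.3), $F_n(\dots,n+1)=G_NF_n(\dots,0)$, so $\psi=\mathcal D_n^{\otimes N}F_n$ is defined. We claim that $H_n\psi=(\sum_jk_j)\psi$.

Fix a configuration of levels $l_1\le\dots\le l_N$. If a level is occupied three times, both sides vanish by antisymmetry. Otherwise both sides involve $F_n$ only at the points $l_j$ and $l_j+1$. These points are ordered, except for two electrons on the same level. Each side is thus $\mathcal A$ applied to a product of factors belonging to the occupied levels.

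At level $l$, write $f_l=c(k)(k-\bar a_l)$ and $f_{l+1}=c(k)(k-a_l)$. A single electron contributes $V_lc(k_j)$ to $\psi$ and $k_jV_lc(k_j)$ to $h^{(n)}_j\psi$.

For a pair $i,i+1$, we use $F_n(\dots,l+1,l,\dots)=-P_iF_n(\dots,l,l+1,\dots)$. The triplet part is killed by $\mathcal A$ because of (2.3). Apart from the symmetric factor $c(k_i)c(k_{i+1})$, the pair contributes $[2\Gamma_l-i(k_i-k_{i+1})]\Phi_i^-$ to $\psi$. Its contribution to $(h^{(n)}_i+h^{(n)}_{i+1}+U_l-k_i-k_{i+1})\psi$ is
$$\Big\{(2\bar a_l+U_l-k_i-k_{i+1})\big[2\Gamma_l-i(k_i-k_{i+1})\big]+4\Gamma_l(k_i-\bar a_l)\Big\}\Phi_i^-=i(u_i-u_{i+1}+\hbar)\,\Phi_i^- .$$
By (2.3), this too is killed by $\mathcal A$. The claim follows.

### 4.3 Generic chains

Fix the widths. We show that for $(\hbar,\kappa_1,\kappa_2)$ outside an algebraic hypersurface, $H_n$ has simple spectrum, and all its eigenvectors arise from (4.2) with distinct $u_j$.

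For distinct $u_j$, let $A$ interpolate the values $A(u_j)=w_n(k_j)$. Taking $g=g_i=\phi(v)/(v-u_i)$ in (3.4) gives
$$w_n(k_i)+\delta\sum_j\frac{g_i(u_j-\hbar)}{g_j(u_j)\,w_n(k_j)}=\chi,\qquad i=1,\dots,N.\tag{4.3}$$
At $\hbar=0$ these equations decouple into $w_n(k_i)\in\{\kappa_1,\kappa_2\}$. For a generic twist this has $2n+2$ simple roots. Their squares are distinct, because $w_n(-k)=1/w_n(k)$ at $\hbar=0$. Each choice of $N$ roots is a non-degenerate solution of (4.3), and its vector is a non-zero Slater determinant.

The energies of these solutions are generically distinct. To see this, consider the $n+1$ branches of the inverse function $w_n^{-1}(\kappa)$. Monodromy permutes them transitively, and exactly one of them is unbounded as $\kappa\to1$. No non-trivial linear combination of the branches can therefore be constant.

By the implicit function theorem, there is an open set of parameters with $\binom{2n+2}N$ solutions that have distinct $u_j$, non-zero vectors and pairwise distinct energies. The set of parameters with this property is constructible. Since it has an interior point, it contains the complement of a hypersurface. In particular, it is dense among imaginary $\hbar$ and unitary diagonal $G$.

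## 5 Completeness

### 5.1 Continuum limit

Take $n$ even and $\alpha=L/n$. Set $\Gamma_0=\Gamma$ and $\Gamma_l=2/\alpha$ for $l\geq1$. Choose imaginary $\hbar_n\to\hbar$ and diagonal unitary $G_n\to G$ that are generic in the sense of Section 4.3, with $\lambda_n\to\lambda$.

For $l\geq1$, absorb the sign $(-1)^{l-1}$ into $f_l$ and the phase $i(-1)^l$ into the level $l$. With $\epsilon_n=\operatorname{Re}a_1=O(\alpha)$, equation (4.1) becomes
$$(\mathcal D_nf)_l=\sqrt\alpha\,\frac{f_{l+1}+f_l}2,\qquad(h^{(n)}\mathcal D_nf)_l=\epsilon_n(\mathcal D_nf)_l-i\sqrt\alpha\,\frac{f_{l+1}-f_l}\alpha.\tag{5.1}$$
This is Stacey's discretisation of $-i\partial_x$ [18]. The level $l=0$ keeps the form (2.1). The orbitals for $l\geq1$ are now $y(k)^{l-1}$, where
$$y(k)=\frac{1+i\alpha(k-\epsilon_n)/2}{1-i\alpha(k-\epsilon_n)/2}.$$
Integrable discretisations were used earlier to study the Bose gas in [19].

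Consider eigenvectors $\psi_n$ of the form (4.2), with $R_n\to R$ and $\Phi_n\to\Phi\ne0$ in the monomial basis. Any sequence with bounded momenta has such a subsequence, after rescaling. We say that $\psi_n$ *converges* to the vector $\Psi$ of (2.4). This has the following consequences.

Put $x_j=\alpha(l_j-1)$. On the ordered sector, $F_n$ tends to $F$ uniformly with all derivatives. Take the eigenvalue equation at configurations whose bulk electrons lie near distinct points, and pass to the limit using (5.1). This gives $H\Psi=(\sum_jk_j)\Psi$, so $\Psi$ is a Bethe state.

Scalar products of convergent sequences are Riemann sums, so they converge. Configurations with a doubly occupied bulk level contribute only $O(\alpha)$.

The Q-functions converge as well. By Section 3.3, each eigenvector of Section 4.3 has a space $\mathcal Q_n$, and by (3.9) its type is the number of down spins. This space lies in the kernel of $\partial_u^{N+1}(\partial_u+\lambda_n)^{N+1}$. Identifying that kernel with initial data, we may assume that $\mathcal Q_n$ converges in a Grassmannian.

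The limit $\mathcal Q$ is spanned by a polynomial and $e^{-\lambda u}$ times a polynomial, so its Wronskian is non-zero. Hence (1.3), (1.4), (2.5) and (3.8) pass to the limit. If $\lambda\ne0$, equation (1.3) prevents the degrees from dropping, so the type is preserved. If $\lambda=0$, the limit has some type $M'$, and $\Psi$ has spin $N/2-M'$ by Section 3.4.

### 5.2 No loss of spectral weight

Let $\eta$ be a smooth $\mathbb V$-valued function with compact support in $0<x_1<\dots<x_N<L$. Regard it as a state with the impurity empty, and put $\eta_n(l)=\alpha^{N/2}\eta(\alpha l)$. Let $T_j$ shift $l_j$ by one, and set
$$\nabla_j=\frac{T_j-1}{i\alpha},\qquad p_j=\frac{y(k_j)-1}{i\alpha}.$$
For large $n$, near the support of $\eta_n$, every eigenvector has the form
$$\psi=\mathcal A\Big[\prod_j\sqrt\alpha\,\tfrac{1+y(k_j)}2\,y(k_j)^{l_j-1}\,\Phi\Big].$$
So $\mathsf e_m(\nabla)\psi=\mathsf e_m(p)\psi$ there, for each elementary symmetric polynomial $\mathsf e_m$. Summing over the orthonormal eigenbasis of $H_n$ gives
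$$\sum_\psi|\mathsf e_m(p)|^2\,|\langle\eta_n,\psi\rangle|^2=\|\mathsf e_m(\nabla)^*\eta_n\|^2\le C,\tag{5.2}$$
with $C$ independent of $n$.

Call $\max_m|\mathsf e_m(p)|$ the *size* of $\psi$. By (5.2), the eigenvectors of size above $\rho$ carry at most $NC/\rho^2$ of $\|\eta_n\|^2$. On the other hand, bounded size bounds every $p_j$. As $n\to\infty$ it therefore bounds every $k_j=\epsilon_n+p_j/(1+i\alpha p_j/2)$. This holds whether or not the momenta are real.

Order the normalised eigenvectors $\psi_{n,1},\psi_{n,2},\dots$ by size. By a diagonal argument, pass to a subsequence along which each $\psi_{n,r}$ either has size tending to infinity or converges, together with its Q-functions, to some $\Psi_r$. The $\Psi_r$ are orthonormal. By the compactness noted in Section 2.2, only finitely many have limiting size at most $\rho$. Therefore
$$\|\eta\|^2\le\sum_r|\langle\eta,\Psi_r\rangle|^2+NC/\rho^2\qquad\text{for every }\rho .$$
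The closed span $\mathcal G$ of the $\Psi_r$ thus contains all states with the impurity empty.

To reach the other states, note that $\mathcal G$ is spanned by eigenvectors. So $H$ maps $\mathcal G\cap\operatorname{dom}H$ into $\mathcal G$. Choose $f$ with $f(0)=G^{-1}f(L)=\sigma$. Then $\mathcal Df$ has no impurity component, while $h\mathcal Df$ has impurity component $V\sigma$.

Apply $H$ to $\mathcal Df\wedge b_2\wedge\dots\wedge b_N$, where the $b_j$ are smooth and compactly supported in $(0,L)$. This shows that $\mathcal G$ contains all states with one electron on the impurity. Next, replace $b_2$ by a vector of $\operatorname{dom}h$ with any prescribed impurity component. The same step then gives the states with two electrons on the impurity. Hence $\mathcal G$ is the whole $N$-electron space.

Each $\Psi_r$ has a definite number of down spins. For scalar $G$ it also has a definite total spin. So those $\Psi_r$ that lie in $\mathcal H_{N,M}$ form a basis of it, and their type is $M$. This proves (I).

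### 5.3 Wave functions & Q-system

For a regular solution $\xi=(R,\mathcal Q)$ of type $M$, define $A$ by (3.6) and $\Phi$ by (3.2). Put
$$\boxed{\ \Psi_\xi=\mathcal D^{\otimes N}F_\xi,\qquad F_\xi(x)=\mathcal A\big[e^{i\sum_jk_jx_j}\,\Phi^{[M]}\big]\quad(x_1\le\dots\le x_N)\ }\tag{5.3}$$
By (3.10), $\Psi_\xi\ne0$. This vector determines $R$. Through (3.8) it also determines $t$, and hence $\mathcal Q$. Different solutions therefore give non-proportional vectors.

Suppose a member $\Psi_r$ of the basis of $\mathcal H_{N,M}$ is attached to a regular solution $\xi$. Since $\mathcal Q$ has no common zero, the polynomials $A_n$ converge to $A$. The amplitude of $\psi_{n,r}$ is proportional to $\Phi_n^{[M]}$, which converges to $\Phi^{[M]}\neq0$. Hence $\Psi_r\propto\Psi_\xi$.

Conversely, let $\xi$ be any regular solution of type $M$. Near $\xi$, the Q-system consists of $2N$ holomorphic equations in the $2N$ coordinates of $(R,\mathcal Q)$:
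$$\phi_{\mathcal Q}(k^2)=(-1)^NR(k)R(-k),\qquad A_{\mathcal Q}(k^2)\equiv w(k)\pmod R.\tag{5.4}$$
The corresponding equations of type $M$ for the $n$-th chain converge to (5.4) uniformly near $\xi$. For $\lambda\ne0$ this is clear, and for $\lambda=0$ it holds in the coordinates of Appendix B. By Appendix A, $\xi$ is an isolated zero. Rouché's theorem in several variables then gives solutions $\xi_n\to\xi$.

By Sections 3.3 and 4.2, the solutions $\xi_n$ give eigenvectors of $H_n$ converging to $\Psi_\xi$. By completeness, $\langle\Psi_\xi,\Psi_r\rangle\ne0$ for some $r$. For large $n$, the eigenvector of $\xi_n$ is then not orthogonal to $\psi_{n,r}$. Since $H_n$ is Hermitian with simple spectrum, the two are proportional. In the limit, $\Psi_\xi\propto\Psi_r$. This proves (II).

## 6 Outlook

The estimate (5.2) uses only the form of the wave functions away from the impurity and from each other. We expect it to be useful for other chiral models, such as the $SU(n)$ and multichannel impurity models. For those, the higher-rank basis of [11] is the natural replacement for (3.2).

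Two questions remain for the present model. One is a sufficient condition for a singular solution to occur at the exceptional values of $\epsilon$. The other is the location of the roots as $N$ and $L$ grow. Our results identify the solutions that a derivation of the thermodynamics has to count, but they do not show that these solutions form strings.

## A Isolated & singular solutions

We use the following theorem of Ax [20]. If $y_1,\dots,y_r\in s\,\mathbb C[[s]]$ are linearly independent over $\mathbb Q$ and $r\ge1$, then $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

It has the following consequence:

(∗) If $k_1(s),\dots,k_N(s)$ are holomorphic germs and every $e^{ik_jL}$ is algebraic over $\mathbb K=\mathbb C(k_1,\dots,k_N)$, then all $k_j$ are constant.

Indeed, choose among the $iL(k_j-k_j(0))$ a basis $y_1,\dots,y_r$ of their rational span. The field in Ax's theorem is algebraic over $\mathbb C(y_1,\dots,y_r)$, so $r=0$.

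**Regular solutions are isolated.** Otherwise there would be a non-constant holomorphic arc of them. After reparametrising, the $k_j$ are holomorphic along it. By finiteness (Section 2.3), the coordinates of $\mathcal Q$ are algebraic over $\mathbb K$. For each $j$, one of $Q=Q_1,Q_2$ is non-zero at $u_j$, and (1.4) gives
$$e^{ik_jL}=\kappa_1\,\frac{k_j-\bar a}{k_j-a}\,\frac{Q(u_j-\hbar)}{Q(u_j)}.\tag{A.1}$$
The right-hand side is algebraic over $\mathbb K$. By (∗), $R$ is constant, and by finiteness so is $\mathcal Q$. This is a contradiction.

**A condition on singular members.** Let $\Psi_r$ be attached to a singular solution. By Section 2.3, its approximants have momenta $k_1\to\bar a$ and $k_2\to a$. For an approximant, with its own values of $a$ and $\hbar$, multiply (3.5) by $u-\bar a^2$. This shows that
$$(u-\bar a^2)\,t(u)-(u_1-\bar a^2)\,w_n(k_1)\,\phi(u+\hbar)-\delta\,\frac{u_2-a^2}{w_n(k_2)}\,\phi(u)$$
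is divisible by $(u-u_1)(u+\hbar-u_2)$. In the limit it has a double zero at $\bar a^2$, so
$$t(\bar a^2)=2(\bar a-a)\Big[\bar a\,e^{i\bar aL}\phi'(a^2)-\delta\,a\,e^{-iaL}\phi'(\bar a^2)\Big].\tag{A.2}$$

**Proof of (III).** Changing $\epsilon$ in (1.1) multiplies $G$ by a phase $\zeta$. This leaves $\lambda$ and (1.3) unchanged, and multiplies $\kappa_1$, $t$, $\delta$ by $\zeta$, $\zeta$, $\zeta^2$ respectively. Allow $\zeta\in\mathbb C^\times$, and consider the analytic set of triples $(\zeta,R,\mathcal Q)$ that are singular solutions obeying (A.2). We show that every holomorphic arc in it is constant.

First, $\zeta$ is algebraic over $\mathbb K$ along the arc. There are two cases.

- Suppose $\bar a$ is a simple root of $R$ at a generic point of the arc. Then $\phi'(\bar a^2)\ne0$, because $-\bar a$ is not a root. So (A.2) is a non-trivial quadratic equation for $\zeta$.
- Suppose $\bar a$ is a multiple root. Differentiating (1.4) at $k=\bar a$ gives $2\bar a(\bar a-a)e^{i\bar aL}Q'(\bar a^2)=\kappa_1Q(\bar a^2-\hbar)$. Since $\bar a^2-\hbar\notin Z$, this determines $\kappa_1$ algebraically.

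The momenta identically equal to $a$ or $\bar a$ are constant. For the others, $u_j\notin Z$ at a generic point, so (A.1) applies. By (∗) all momenta are constant, and hence so are $\zeta$ and $\mathcal Q$.

The analytic set is therefore discrete, and so countable. Taking the union over $N$ and $M$ proves (III).

## B Deformation of a scalar twist

Let $\lambda=0$, and let $Q_1,Q_2$ be monic of degrees $M$ and $m=N+1-M>M$. For small $\lambda$,
$$(\partial_u+\lambda)^mQ_1=\lambda^{m-M}\,r_\lambda(u),$$
where $r_\lambda$ is polynomial in $\lambda$ and $r_0=m!/(m-M)!$ is a non-zero constant. Define $Q_{2,\lambda}$ by
$$(\partial_u+\lambda)^mQ_{2,\lambda}=m!\;r_\lambda/r_0,$$
with the same first $m$ Taylor coefficients at $u=0$ as $Q_2$. It is holomorphic in $\lambda$ and in the coefficients of $Q_1$ and $Q_2$, and $Q_{2,0}=Q_2$.

For $\lambda\ne0$, the function $Q_{2,\lambda}$ is a multiple of $Q_1$ plus $e^{-\lambda u}$ times a polynomial of degree at most $N-M$. The Wronskian of $Q_1$ and $Q_{2,\lambda}$ is therefore $e^{-\lambda u}$ times a polynomial of degree at most $N$. That polynomial has degree exactly $N$ at $\lambda=0$, and hence for small $\lambda$.

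So $\operatorname{span}(Q_1,Q_{2,\lambda})$ has type $M$ for small $\lambda\neq0$. Near a space without common zeros, the associated $\phi$ and $A$ depend holomorphically on all the parameters, including at $\lambda=0$. These are the coordinates used in Section 5.3.
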